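\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\inter{\mathop{\rm int}\nolimits}
\def\cl{\mathop{\rm cl}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\co{\colon\thinspace}
\def\blow{\overline{\C P^2}}

\begin{document}
\title{Smooth balls and the diffeotopy groups of exotic $\R^4$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Gompf's theorem that uncountably many exotic smoothings of $\R^4$, including Stein ones and large ones, admit uncountable group actions that inject into their diffeotopy groups, even at infinity. In place of cork twisting, we ask whether a compact set lies in a smooth ball. The same test shows that for every exotic $\R^4$ embedded in the standard one, the end sum of infinitely many copies has uncountable diffeotopy.
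\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

Many groups act smoothly on $\R^4$, but isotopy cannot see these actions, since every orientation-preserving diffeomorphism of $\R^4$ is isotopic to the identity. The situation can be entirely different for an exotic $\R^4$. For such a manifold $R$, write $\D(R)$ for the group of isotopy classes of diffeomorphisms, and $\D^\infty(R)$ for the corresponding group at infinity. Gompf \cite{Gp} transplanted a large class of actions from $\R^4$ to suitable manifolds $R$, and showed that they remain faithful in both groups. Our purpose is to give a simpler proof of that result.

\begin{thm}[Gompf]\label{introMain} Uncountably many diffeomorphism types of exotic $\R^4$'s admit an action of an uncountable group that injects into $\D(R)$ and $\D^\infty(R)$. They can be chosen to be Stein open subsets of $\C^2$, or to be large.
\end{thm}

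\noindent The complete statement, \cite[Theorem~4.4]{Gp}, specifies the groups and also controls orientations and embeddings in Stein surfaces. We prove all of it as Theorem~\ref{main}.

Both in \cite{Gp} and here, $R$ is an infinite end sum whose summands are permuted by the group. The problem is to show that no isotopy can undo a nontrivial permutation. The original argument adapts a trick of Auckly, Kim, Melvin and Ruberman \cite{AKMR} from cork theory. The summand is taken from a nontrivial h-cobordism, so that its end carries an involution. Regluing by this involution changes the Seiberg-Witten invariants of a blown up K3 surface, but leaves $S^4$ unchanged. One then embeds $R$ in the former manifold so that twisting one summand has the first effect and twisting any other has the second.

We keep the shape of this embedding, but discard the involution, the closed manifold and its invariants. Any exotic $\R^4$, say $A$, has a compact subset $K$ that lies in no smooth ball. If $A$ embeds in $\R^4$, then the infinite sum $\natural_\infty A$ embeds in $A$, by a map that is the identity on the copy of $K$ in one chosen summand and sends every other summand into a standard $\R^4$. Thus, the chosen copy of $K$ lies in no ball, while each of the other copies does. A diffeomorphism that is trivial at infinity must respect this distinction. The argument needs no gauge theory beyond the fact that $A$ is exotic, so it applies to summands that come with no involution:

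\begin{thm}\label{introAny} If $A$ is any exotic $\R^4$ that embeds in $\R^4$, then $R=\natural_\infty A$ admits an action of an uncountable group that injects into $\D(R)$ and $\D^\infty(R)$.
\end{thm}

\noindent See Proposition~\ref{inject} and the proof following it. The theorem covers, for example, the slice $\R^4$'s that Eli, Hom and Lidman \cite{EHL} detect by Heegaard Floer homology.

To obtain uncountably many diffeomorphism types we must, like \cite{Gp}, quote the periodic end theory of DeMichelis and Freedman \cite{DF}, which descends from Taubes \cite{Tb}. We use it only through one nonembedding statement, Theorem~\ref{small}(c). In \cite{Gp}, injectivity and the chirality of the Stein examples each require a further gauge-theoretic argument. Here both follow from that same statement, by way of the test with balls. The equivariant end sums, the choice of summands and the device of discarding negative double points are taken from \cite{Gp}, and the final counting argument is from \cite{DF}. We give the arguments we need, and rely on no result of \cite{Gp}. We do not treat the other theorems of that paper, such as those on diffeomorphisms at infinity that fail to extend.

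Section~\ref{Sums} contains two elementary lemmas that drive the proof. Section~\ref{Review} states the known results that supply our summands, and draws the consequences we need. It is not used for Theorem~\ref{introAny}. Section~\ref{Groups} constructs the actions and proves the theorems. We work with smooth, oriented manifolds, and $\overline X$ is $X$ with the opposite orientation. An {\em $\R^4$-homeomorph} is a smooth manifold homeomorphic to $\R^4$. It is {\em large} if some compact subset does not embed in $\R^4$, and {\em chiral} if it has no orientation-reversing self-diffeomorphism. Codimension-0 embeddings and diffeomorphisms between manifolds preserve orientation, except possibly for tubes and group actions. To embed a compact set means to embed a neighborhood of it, and a map is {\em rel $K$} if it is the identity on $K$. A set {\em lies in a ball} if it is contained in the interior of a smoothly embedded $B^4$. We use the Disk Theorem of Palais and Cerf \cite{P}, \cite{Ce}: any two embeddings of $B^4$ in a connected 4-manifold are ambiently isotopic. A {\em blowup} is a connected sum with finitely many (possibly zero) copies of $\blow$, performed away from the compact set under discussion. A {\em locally finite blowup} has one copy at each point of a closed discrete set. Each compact subset of a locally finite blowup meets only finitely many exceptional spheres, so it lies in a blowup.

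\section{Diffeomorphisms at infinity and end sums}\label{Sums}

Let $R$ be an $\R^4$-homeomorph. A {\em closed neighborhood of infinity} is a closed subset $Y\subset R$ that is a codimension-0 submanifold with $\cl(R-Y)$ compact. The group $\D^\infty(R)$ consists of germs at infinity of diffeomorphisms between such neighborhoods, up to proper isotopy of representatives \cite[Section~2]{Gp}. Thus, a diffeomorphism $g$ of $R$ is {\em trivial at infinity}, meaning trivial in $\D^\infty(R)$, when for some such $Y$ there is a proper isotopy $f_t\co Y\to R$ from the inclusion to $g|Y$. Restriction gives a homomorphism $\D(R)\to\D^\infty(R)$, so an action that injects into the second group also injects into the first.

\begin{lem}\label{test} Let $R$ be embedded in a 4-manifold $M$, let $K\subset R$ be compact, and let $g$ be a diffeomorphism of $R$ that is trivial at infinity. Then $K$ lies in a ball in $M$ if and only if $g(K)$ does.
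\end{lem}

\begin{proof} Take $f_t$ as above. Choose a compact set $C\subset R$ with connected complement, containing $K$ and every $f_t(\partial Y)$. Each $f_t(Y)$ is closed and noncompact with frontier in $C$, so it contains $R-C$. The velocity of the isotopy is therefore a time-dependent vector field on $R-C$. Multiply it by a function that vanishes near $C$ and equals 1 outside a compact set $C'$, and extend it by zero. Outside $C'$, the flow lines follow the tracks $t\mapsto f_t(y)$, so they cannot escape to infinity, and the flow exists for $0\le t\le1$. Its time-one map $h$ fixes $K$ pointwise. By properness, the tracks of all points outside some compact set avoid $C'$, so $h=g$ at those points. Now $g\circ h^{-1}$ has compact support, and extends by the identity to a diffeomorphism of $M$ sending $K$ to $g(K)$.
\end{proof}

We next recall end sums. A {\em ray} in an open 4-manifold $A$ is a proper embedding of $[0,\infty)$. A {\em tube} is an embedding $\varphi\co[a,\infty)\times\R^3\to A$ that is proper on $[a,\infty)\times D$ for each compact $D\subset\R^3$. Every ray is the core $\varphi(\cdot,0)$ of a tube in any preassigned neighborhood. Gluing $(a,\infty]\times\R^3$ to $A$ by $\varphi$ produces a manifold $\widehat A$ with interior $A$ and collared boundary $\R^3$. It is unaffected by {\em truncating} the tube, that is, by increasing $a$. Similarly, a locally finite family of disjoint tubes $\varphi_i$ in $\R^4$, indexed by a countable set $I$, gives a manifold $H$ with interior $\R^4$ and boundary $I\times\R^3$. The {\em end sum} $\natural_{i\in I}A_i$ is obtained by gluing $\widehat A_i$ to the $i^{\rm th}$ boundary component of $H$, for each $i$. We orient it by the central $\R^4$. The tubes in the manifolds $A_i$ are taken to reverse orientation, and the tubes $\varphi_i$ normally preserve it. If some $\varphi_i$ reverses orientation, the corresponding summand appears as $\overline A_i$.

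We need two known facts. An end sum of $\R^4$-homeomorphs is an $\R^4$-homeomorph whose diffeomorphism type is independent of all choices \cite[Appendix]{infR4}, \cite[Theorem~1.1]{CG}, and any end sum of Stein surfaces admits a Stein structure \cite{CG}. Since rays in $\R^4$ are unknotted, $\widehat{\R^4}$ is a half-space, and attaching it to a boundary component just adds an open-ended collar. Applying this first to $H$ and then to $\widehat A$, we see that the sum of $A$ with countably many copies of $\R^4$ is diffeomorphic to $A$, rel any given compact subset of $A$.

Say that an open subset $A\subset V$ {\em reaches infinity} in $V$ if it contains a ray of $V$. A thin tube around that ray then serves for both $A$ and $V$, so $\widehat A\subset\widehat V$. Hence, if each $A_i$ reaches infinity in $V_i$, we have
\begin{equation}\label{incl} \natural_{i\in I}A_i\subset\natural_{i\in I}V_i.\end{equation}
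If $A$ is a nonempty proper open subset of a closed, connected manifold $Z$, follow an embedded arc from inside $A$ until it first leaves $A$, at a point $q$. This shows that $A$ reaches infinity in $Z-\{q\}$. Whenever a summand is given as a subset of $S^4$ or $\blow$, we choose its tube in this way.

\begin{lem}\label{collapse} Let $R=\natural_{i\in I}A_i$ be a sum of $\R^4$-homeomorphs, each given as a subset of $S^4$ or $\blow$. Fix $k\in I$ and a compact set $K\subset A_k$. Then $R$ embeds rel $K$ in a locally finite blowup $M$ of $A_k$, so that for each $i\ne k$ with $A_i\subset S^4$, every compact subset of $A_i$ lies in a ball in $M$. If all summands lie in $S^4$, then $M=A_k$.
\end{lem}

\begin{proof} Let $V_k=A_k$. For $i\ne k$, let $V_i$ be the punctured $S^4$ or $\blow$ in which $A_i$ reaches infinity, so $V_i$ is $\R^4$ or a one-point blowup of it. By (\ref{incl}), $R\subset M=\natural_{i\in I}V_i$. Blowing down turns $M$ into the sum of $A_k$ with copies of $\R^4$, which is $A_k$ rel $K$. Finally, if $V_i\approx\R^4$ then each of its compact subsets lies in a ball.
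\end{proof}

\section{Review of the summands}\label{Review}

Our small summands are built from Casson handles \cite{C}; see also \cite{GS} and \cite[Section~2]{MinGen}. A Casson handle $CH$ is an increasing union of towers $T_1\subset T_2\subset\cdots$, with all boundary removed except for the attaching region. Each stage consists of kinky handles, which are neighborhoods of immersed disks, and each double point has one kinky handle of the next stage attached for it. If standard 2-handles are attached to $T_n$ in place of the next stage, the result is a standard 2-handle. Every Casson handle embeds in a standard 2-handle, and a {\em refinement} of $CH$, obtained by adding double points and further stages above them, embeds in $CH$. These embeddings respect the attaching regions.

Let $E\subset B^4$ be the exterior of the ribbon disk for the $(-3,3,-3)$-pretzel knot used by Bi\v zaca and Gompf \cite{BG}. Attaching a 2-handle to $E$ along a 0-framed meridian gives back $B^4$. Let $R(CH)$ be the interior of the manifold obtained by attaching $CH$ instead. This is an open subset of $B^4\subset S^4$, and is homeomorphic to $\R^4$ by Freedman \cite{F}. For the rest of this section, $K$ denotes $E$ with a boundary collar removed. It is a compact submanifold of every $R(CH)$, and $S^4-K$ is connected.

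\begin{thm}[\cite{DF}, \cite{menag}, \cite{Ann}, \cite{MinGen}]\label{small} {\rm(a)} If each kinky handle of $CH$ has more positive than negative double points, then $R(CH)$ admits a Stein structure.

\noindent There are Casson handles $CH_r$ as in {\rm(a)}, indexed by the Cantor set, for which the manifolds $R_r=R(CH_r)$ satisfy the following:

\noindent{\rm(b)} For $r<t$, $R_r$ embeds in $R_t$ rel $K$, with compact closure.

\noindent{\rm(c)} No $R_r$ embeds rel $K$, with compact closure, in a blowup of itself.
\end{thm}

\noindent For (a) and (b), see \cite[Section~3]{Ann} and \cite[Section~7]{MinGen}. Statement (c) is the periodic end obstruction of \cite{DF}, extended to blowups in the proof of \cite[Lemma~1.2]{menag}; see also the proof of \cite[Lemma~7.3]{MinGen}.

Following \cite{Gp}, delete from $CH_r$ every negative double point, together with everything attached above it. The result is a Casson handle $CH_r^+$ with only positive double points. Our small summand is $S_r=R(CH_r^+)$, which is Stein by (a).

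\begin{lem}\label{summand} {\rm(a)} For $r<t$, $S_t$ does not embed rel $K$ in any locally finite blowup of $S_r$.

\noindent{\rm(b)} The set $K$ lies in no ball in any blowup of $S_r$.

\noindent{\rm(c)} Every compact subset of an end sum of copies of $\overline S_r$ lies in a ball in some blowup of the sum.
\end{lem}

\begin{proof} Since $CH_r$ refines $CH_r^+$, we have $R_r\subset S_r$ rel $K$. In the other direction, recall that blowing up a negative double point removes it without changing the framing, because the two sheets meet the exceptional sphere with opposite signs. Thus, each finite tower of $CH_r^+$ embeds in a blowup of $CH_r$, respecting the attaching region. Each compact subset of $S_r$ lies in the union of $E$ with such a tower. Carrying along any further blowups, we obtain:
\begin{equation}\label{compare}\text{Each compact subset of a blowup of $S_r$ embeds rel $K$ in a blowup of $R_r$.}\end{equation}

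For (a), note that $R_r$ has compact closure in $R_t\subset S_t$. An embedding as in (a) would then combine with (\ref{compare}) to contradict Theorem~\ref{small}(c).

If (b) fails, then by (\ref{compare}), $K$ lies in a ball $B$ in some blowup $M$ of $R_r$. Blow up $S^4\supset R_r$ at the same points to get a closed manifold $Z\supset M$. Choose a slightly smaller ball $B'\subset\inter B$ in which $K$ still lies, and form $M\# Z$ by summing at a generic point of $\inter B-B'$. This is again a blowup of $R_r$. Capping off its submanifold $B\# Z$ with a 4-ball gives a copy of $Z$, and by the Disk Theorem we can identify this copy with $Z$ rel $B'$. Hence, $M\# Z$ contains $Z-U$ rel $K$, for some ball $U\subset Z-K$. Now consider the original 4-ball $B^4\supset R_r$ in $S^4$. Since $S^4-K$ is connected, a diffeomorphism of $S^4$ rel $K$ moves $B^4$ off the blown up points, so $B^4$ embeds in $Z$ rel $K$. Since $Z-K$ is connected, a diffeomorphism of $Z$ rel $K$ then moves it off $U$. We have embedded $B^4$ in $M\# Z$ rel $K$, contradicting Theorem~\ref{small}(c).

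For (c), a compact subset lies in a finite subsum. This is the interior of a boundary sum of copies of $\overline E$, with Casson handles attached whose double points are all negative. The compact set only meets the first $n$ stages of these, for some $n$, and we may assume it avoids stage $n+1$. Blow up the double points of stage $n+1$. We obtain standard 2-handles attached to the $n$-stage towers, completing each tower to a standard 2-handle. The compact set is now in the interior of a boundary sum of 4-balls, so it lies in a ball.
\end{proof}

The large summand comes from work of Bennett. Its nonembedding property is the usual consequence of Donaldson's diagonalization theorem.

\begin{thm}[{\cite[Section~3, notably Theorem~3.4]{B}}]\label{large} There is an $\R^4$-homeomorph $L_0$ that embeds both in $\blow$ and in a Stein surface $W$, and has a compact subset $K_L$ that does not embed in $\# n\CP^2$ for any $n\ge0$.
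\end{thm}

Let $L\supset K_L$ be the image of a big open ball under a homeomorphism $\R^4\to L_0$. We can assume that $L$ reaches infinity in $W$. To see this, take a ray in $W$ starting in $L$, and let $\beta$ be the part of it from its last point $q$ in the compact set $\cl L$. Deleting a ray from an open manifold does not change the diffeomorphism type, so we may replace $W$ by $W-\beta$. Since $\cl L$ is a closed topological ball, $L$ contains a smooth ray converging to $q$, and this is a ray of $W-\beta$.

\section{Group actions injecting into diffeotopy groups}\label{Groups}

The following class of actions was introduced in \cite[Definition~4.1]{Gp}.

\begin{de} A smooth action of a discrete group $G$ on $\R^4$ is {\em compatible} if there are disjoint rays $\gamma_s$, indexed by a countable set $\Sigma$ on which $G$ acts effectively, such that $g\circ\gamma_s=\gamma_{gs}$ for all $g$ and $s$, and the stabilizer of each $s$ acts as the identity on some neighborhood of the ray $\gamma_s$. (The union of the rays need not be closed.) We say that such an action is {\em realized} on $R$ if $G$ has an action on $R$ that injects into $\D(R)$ and $\D^\infty(R)$, with each element preserving the orientation of $R$ exactly when it preserves that of $\R^4$.
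\end{de}

\begin{example}\label{Qomega} The uncountable group $\Q^\omega$ has a compatible, orientation-preserving action. Take a locally finite sequence of disjoint open balls $U_n\subset\R^3$. In each, choose a compactly supported flow with an injective trajectory through some point $p_n$. Let $(q_n)\in\Q^\omega$ act on $\R^3\times\R$ by the time-$q_n$ map on each $U_n\times\R$, and trivially elsewhere. The rays are $\{p\}\times[0,\infty)$, for $p$ in the orbits of the points $p_n$. The stabilizer of a ray over $U_n$ fixes all of $U_n\times\R$. Many other examples appear in \cite{Gp}.
\end{example}

\begin{thm}[{\cite[Theorem~4.4]{Gp}}]\label{main} In each of the following cases, the $\R^4$-homeomorphs $R$ with the stated properties represent uncountably many diffeomorphism types.

\noindent{\rm(a)} $R$ is an open subset of $\R^4$, and every compatible action is realized on $R$.

\noindent{\rm(b)} $R$ is a chiral, Stein open subset of a ball in $\C^2$, and every orientation-preserving compatible action is realized on $R$.

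\noindent{\rm(c)} $R$ is chiral and large, it embeds in a Stein surface, and every orientation-preserving compatible action is realized on $R$.
\end{thm}

\noindent With Example~\ref{Qomega}, this gives Theorem~\ref{introMain}. We first construct the actions.

\begin{lem}\label{tubes} For any compatible action, there is a locally finite family of disjoint tubes $\varphi_{s,n}$ in $\R^4$, indexed by $\Sigma\times\Z^+$, such that $g\circ\varphi_{s,n}=\varphi_{gs,n}$ wherever both sides are defined. If $G$ preserves orientation, then so do the tubes.
\end{lem}

\begin{proof} For one $s$ in each orbit, choose an orientation-preserving tube $\varphi_s$ around $\gamma_s$ that is fixed pointwise by the stabilizer. Then $\varphi_{gs}=g\circ\varphi_s$ is well defined. Identify $\Sigma$ with a subset of $\Z^+$. By narrowing the chosen tubes, arrange that
$$|\varphi_i(t,x)-\gamma_i(t)|<\tfrac12\dist\bigl(\gamma_i(t),\gamma_j([0,\infty))\bigr)\quad\text{whenever $i\ne j$ and $t\ge\max(i,j)$.}$$
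This is possible because any bounded range of $t$ is subject to only finitely many of these conditions. By the triangle inequality, the tubes $\varphi_i$ and $\varphi_j$ become disjoint when both are truncated at $\max(i,j)$.

Choose disjoint, bounded open balls $D_n\subset\R^3$, each identified with $\R^3$, and let $\varphi_{s,n}$ be the restriction of $\varphi_s$ to $[0,\infty)\times D_n$. List these tubes in a sequence and truncate them in turn. The $k^{\rm th}$ tube is disjoint from its predecessors once all of them are restricted to $t\ge m$, for some $m$. The parts of the predecessors with $t\le m$ are bounded, and the $k^{\rm th}$ tube goes to infinity uniformly. We can therefore truncate it to miss its predecessors entirely, as well as the ball of radius $k$.
\end{proof}

For a finite list $\A$ of $\R^4$-homeomorphs, let $\natural_\infty\A$ be the end sum of infinitely many copies of each member. The next proposition is the heart of the proof.

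\begin{prop}\label{inject} Suppose that each member of $\A$ is a subset of $S^4$ or $\blow$, and that some member $A\subset S^4$ has a compact subset $K$ that lies in no ball in any blowup of $A$. If all members lie in $S^4$, it is enough that $K$ lie in no ball in $A$. Then every orientation-preserving compatible action is realized on $\natural_\infty\A$. If all members lie in $S^4$ and $\A$ is closed under reversing orientation, then every compatible action is realized.
\end{prop}

\begin{proof} We may assume that $G$ is nontrivial, so $\Sigma$ is nonempty. Choose a sequence $(A_n)$ in $\A$ in which each member occurs infinitely often. Form an end sum $R$ by attaching a copy $A_{s,n}$ of $A_n$ along each tube $\varphi_{s,n}$ of Lemma~\ref{tubes}. Under either hypothesis on orientations, $R$ is diffeomorphic to $\natural_\infty\A$. Let $g\in G$ act as given on the central $\R^4$, and by the identity map from $\widehat A_{s,n}$ to $\widehat A_{gs,n}$. Since $g\circ\varphi_{s,n}=\varphi_{gs,n}$ for large $t$, this defines a smooth action on $R$. Its effect on orientation is the same as on $\R^4$.

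Given $g\ne1$, choose $s$ with $gs\ne s$. Then choose $n$ so that $A_{s,n}$ is a copy of $A$, and regard $K$ as a subset of that summand. Lemma~\ref{collapse} embeds $R$ rel $K$ in a locally finite blowup $M$ of $A$, with $M=A$ if all members of $\A$ lie in $S^4$. By hypothesis, $K$ lies in no ball in $M$. But $g(K)$ is contained in the different summand $A_{gs,n}$, which is a subset of $S^4$, so $g(K)$ does lie in a ball in $M$. By Lemma~\ref{test}, $g$ is not trivial at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introAny}] If every compact subset of $A$ lay in a ball, then $A$ would be a union of balls, each in the interior of the next. By the Disk Theorem, the region between consecutive boundaries would be $S^3\times[0,1]$, so $A$ would be diffeomorphic to $\R^4$. Thus, Proposition~\ref{inject} applies to the list $\{A\}$ and the action of Example~\ref{Qomega}.
\end{proof}

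\begin{proof}[Proof of Theorem~\ref{main}] For $r$ in the Cantor set, let $R=R^{(r)}$ be $\natural_\infty\A$, where $\A$ is
$$\text{(a)}\ \ \{S_r,\overline S_r\},\qquad\text{(b)}\ \ \{S_r\},\qquad\text{(c)}\ \ \{S_r,L\}.$$
The required actions are realized on $R$ by Proposition~\ref{inject} and Lemma~\ref{summand}(b). Regard the set $K$ of Section~\ref{Review} as lying in one summand $S_r$ of $R$. By Lemma~\ref{collapse}, $R$ embeds rel $K$ in a locally finite blowup $M_r$ of $S_r$, and $M_r=S_r$ in Cases (a) and (b).

We first check the embedding properties. In Cases (a) and (b), we have $R\subset S_r\subset\R^4$. In Case (b), $R$ is also Stein, being an end sum of Stein surfaces. Every embedding of a contractible Stein surface into a complex surface is isotopic to one with Stein image \cite[Corollary~3.1]{steindiff}, so $R$ is diffeomorphic to a Stein open subset of a ball in $\C^2$. In Case (c), $R$ is large since it contains $K_L$. By (\ref{incl}) and independence of the choice of tubes, it embeds in an end sum of copies of $\C^2$ and $W$, which is Stein.

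Next, suppose that $R\approx\overline R$. In Case (b), Lemma~\ref{summand}(c) would put $K$ in a ball in a blowup of $R$, and hence in a blowup of $S_r$, contradicting Lemma~\ref{summand}(b). In Case (c), every compact subset of $R\subset M_r$ embeds in some $\# n\blow$, since $S_r\subset S^4$. Then $K_L\subset R\approx\overline R$ would embed in some $\# n\CP^2$, contradicting Theorem~\ref{large}. So $R$ is chiral in both cases.

It remains to count diffeomorphism types. For $r<t$, there is no diffeomorphism $R^{(t)}\to R^{(r)}$ rel $K$, since it would embed $S_t$ in $M_r$ rel $K$, contradicting Lemma~\ref{summand}(a). On the other hand, a fixed manifold admits only countably many embeddings of the compact manifold $K$ up to ambient isotopy, because the space of embeddings is separable in the $C^1$ topology and nearby embeddings are ambiently isotopic. Each diffeomorphism type therefore occurs as $R^{(r)}$ for only countably many $r$, and the Cantor set is uncountable.
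\end{proof}

\end{document}
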